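\documentclass[11pt, english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{babel}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{assumption}{\begin{lemma1}{\bf Assumption.}}{\end{lemma1}}
\newenvironment{example}{\begin{lemma1}{\bf Example.}\rm}{\end{lemma1}}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\PP}{\ensuremath{\mathbb{P}}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\holom}[3]{\ensuremath{#1:#2 \rightarrow #3}}
\newcommand{\fibre}[2]{\ensuremath{#1^{-1}(#2)}}
\DeclareMathOperator{\Tr}{Tr}

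\title{Degrees of preimages under endomorphisms of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J70, 14F10, 14F17, 37F80}
\keywords{endomorphism, totally invariant divisor, trace of differential forms}

\begin{document}

\begin{abstract}
Totally invariant subvarieties of the projective space are now known to be linear.
We prove a sharp quantitative statement that does not assume any invariance: under an
endomorphism of algebraic degree $q$, the reduced preimage of a non-linear prime divisor has
degree at least $q+1$, unless the divisor is a quadric of rank three. For these quadrics the
bound is $\min\{q+1, \lfloor q/2 \rfloor+3\}$, and it is attained for every even $q$.
In arbitrary codimension we obtain the bound $q/2+1$, which is optimal up to an additive constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\holom{f}{\PP^n}{\PP^n}$ be an endomorphism of algebraic degree $q \geq 2$, so $f$ is given
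by $n+1$ forms of degree $q$ without a common zero. If $V \subset \PP^n$ is a subvariety of
codimension $c$, the reduced preimage $\fibre{f}{V}$ has degree at most $q^c \deg V$. The degree can be
much smaller when $V$ lies in the branch locus, the extreme case being that $V$ is totally invariant,
i.e. $\fibre{f}{V}=V$. H\"oring \cite[Thm.1.1]{Hor17} proved that the non-normal locus $Z$ of
a totally invariant prime divisor of degree $d \geq 2$ satisfies
\begin{equation} \label{hoering}
\deg(Z) > (d-1)^2 - \frac{n(n-1)}{2},
\end{equation}
and deduced that there is no such divisor in $\PP^3$. Divisors with isolated singularities were then
excluded by Mabed \cite{Mab23}, normal divisors and the case $n=4$ by Broustet and H\"oring \cite{BH26}.
Finally Luo and Meng \cite{LM26} showed that every totally invariant subvariety is linear; a second
proof, with a description of the possible configurations, is due to Matsuzawa and Yoshikawa \cite{MY26}.
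These results say nothing once $\fibre{f}{V}$ is different from $V$. In this paper we drop the invariance
and ask how small the preimage of a non-linear subvariety can be. For divisors the answer is as follows:

\begin{theorem} \label{theoremmain}
Let $\holom{f}{\PP^n}{\PP^n}$ be an endomorphism of algebraic degree $q$, and let $D \subset \PP^n$
be a prime divisor of degree at least two. Then
$$
\deg \fibre{f}{D} \geq q+1
$$
unless $D$ is a quadric of rank three. In this last case we have
\begin{equation} \label{theestimate}
\deg \fibre{f}{D} \geq \min \left\{ q+1, \left\lfloor \frac{q}{2} \right\rfloor + 3 \right\}.
\end{equation}
For every $n \geq 2$ and every even $q$ there is an endomorphism for which \eqref{theestimate} is an equality.
\end{theorem}

In algebraic terms, Theorem \ref{theoremmain} bounds from below the degree of the square-free part of
$F(f_0, \ldots, f_n)$, where $F$ is an irreducible non-linear form and $f_0, \ldots, f_n$ are forms of
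degree $q$ without a common zero. In arbitrary codimension we prove:

\begin{theorem} \label{theoremcodim}
Let $\holom{f}{\PP^n}{\PP^n}$ be an endomorphism of algebraic degree $q$, and let $V \subset \PP^n$
be a subvariety of degree $d \geq 2$. Then
\begin{equation} \label{estimatecodim}
\deg \fibre{f}{V} \geq \left( 1 - \frac{1}{d} \right) q + 1 \geq \frac{q}{2}+1.
\end{equation}
If $\deg \fibre{f}{V} \leq q$, then $V$ is a cone over a curve, and this curve is either a conic or
not contained in a plane.
\end{theorem}

The coefficient $\frac{1}{2}$ is optimal in every dimension and codimension, see Example \ref{examplesharp}.
Applied to the iterates of $f$, the inequality \eqref{estimatecodim} gives back the theorem of Luo and Meng.
More generally, if $g_1, g_2, \ldots$ is any sequence of endomorphisms and the degree of
$(g_1 \circ \cdots \circ g_j)^{-1}(V)$ stays bounded, then $V$ is linear.

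Total invariance of a prime divisor can also be written as $f^*D=qD$. Our third result shows that a much
weaker condition on the multiplicities already forces $D$ to be a hyperplane.

\begin{theorem} \label{theoremmult}
Let $\holom{f}{\PP^n}{\PP^n}$ be an endomorphism, and let $D \subset \PP^n$ be a prime divisor of degree
$d \geq 2$. Then some irreducible component of $f^*D$ has multiplicity at most five.

If no component of $f^*D$ has multiplicity one, then $D$ is a free divisor and does not have normal
crossings in codimension two. In particular $D$ is not normal.
\end{theorem}

The link with \eqref{hoering} is that freeness, inserted in H\"oring's Chern class formula, yields the
bound $\deg(Z) \geq \frac{d(d-1)}{2}$, which is too large for an irreducible hypersurface.

The proof of \eqref{estimatecodim} is an effective version of the strategy of \cite{LM26}. There
it is shown, using Grothendieck residues, that the general fibre of $f$ over a totally invariant subvariety
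satisfies a Cayley--Bacharach condition \cite[Lemma 3.1]{LM26}. This is contradictory once $q$ exceeds
an unspecified constant depending on the subvariety. We obtain the Cayley--Bacharach condition from
the trace of differential forms \cite{Gri76}, and control the constant by the classical technique of
general projections. The vanishing of $H^0(\PP^n, \Omega^k_{\PP^n}(k))$ and the restriction to a curve
section also play a central role in \cite{MY26}. For the bound $q+1$ we use
surface sections and the standard methods for separating points by adjoint linear systems \cite{Laz04}.
The idea of splitting sheaves of differentials by the trace is familiar from the work of Kawakami and
Totaro \cite{KT25}; what matters for \eqref{theestimate} and Theorem \ref{theoremmult} is that along a ramified
component logarithmic poles can be replaced by arbitrary simple poles (Lemma \ref{lemmasplit}).

Our results are not optimal in all respects. For odd $q \geq 5$ we only know that the smallest degree
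of the preimage of a non-linear prime divisor lies between $\frac{q+5}{2}$ and $q+1$, and we do not know
whether $q+1$ is attained by a divisor other than a quadric of rank three. In codimension at least two
there is a gap of two between \eqref{estimatecodim} and our examples, and we cannot decide if
non-planar curves really occur in Theorem \ref{theoremcodim}. We also know of no non-linear prime divisor
whose pull-back has no component of multiplicity one.

\begin{center}
{\bf Notation and terminology.}
\end{center}

The ground field is $\C$, and varieties are irreducible. The preimage $\fibre{f}{V}$ always carries its reduced
structure, its degree is the sum of the degrees of its components. A subvariety of dimension $k$ is a
cone over a curve if it is the join of a curve and a linear space of dimension $k-2$ disjoint from the
span of the curve; for $k=1$ this linear space is empty. If $\alpha$ is a twisted differential form, then
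$\alpha|_V$ is its pull-back, as a differential form, to the smooth locus of $V$.

For a reduced divisor $D$ on a manifold $Y$ we denote by $\Omega_Y(\log D)$ the reflexive sheaf of logarithmic
$1$-forms in the sense of Saito \cite{Sai80}, and by $T_Y(-\log D)$ its dual. A divisor $D \subset \PP^n$ is free
if the sheaf $\Omega_{\C^{n+1}}(\log \hat D)$ of its affine cone $\hat D$ is locally free; the sheaf
$\Omega_{\PP^n}(\log D)$ is then a direct sum of line bundles. We say that $D$ has normal crossings in codimension two if
it has normal crossings outside a subset of codimension at least three in $\PP^n$.

\section{The trace of differential forms} \label{sectiontrace}

\subsection{Definition and logarithmic poles}

Let $\holom{\varphi}{X}{Y}$ be a finite surjective morphism between smooth varieties of dimension $n$.
Outside the branch locus, the trace $\Tr(\alpha)$ of a differential form $\alpha$ is the sum of its pull-backs
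by the local inverses of $\varphi$. Near a point lying over a general point of a prime divisor
$\{y_1=0\} \subset Y$, the morphism is given in suitable analytic coordinates by
$$
(x_1, \ldots, x_n) \mapsto (y_1, \ldots, y_n) = (x_1^m, x_2, \ldots, x_n).
$$
For this map, $a \in \Z$ and $I \subset \{2, \ldots, n\}$ one has
\begin{equation} \label{localtrace}
\Tr(x_1^a \, dx_I) = m \, y_1^{a/m} \, dy_I, \qquad
\Tr \left( x_1^a \, \frac{dx_1}{x_1} \wedge dx_I \right) = y_1^{a/m} \, \frac{dy_1}{y_1} \wedge dy_I
\end{equation}
if $m$ divides $a$, and both traces are zero otherwise. Hence the trace of a holomorphic form is holomorphic in
codimension one, thus everywhere. We obtain $\sO_Y$-linear maps
$\Tr: \varphi_* \Omega^k_X \rightarrow \Omega^k_Y$ such that $\Tr \circ \, \varphi^*$ is multiplication by $\deg \varphi$.

\begin{lemma} \label{lemmasplit}
Let $D \subset Y$ be a reduced divisor. Let $B$ be the sum of the components of $\varphi^* D$ that have multiplicity
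one, and let $E$ be the reduced sum of the other components. Then $\Omega_Y(\log D)$ is a direct summand of
$$
\varphi_* \left( \Omega_X(\log B) \otimes \sO_X(E) \right).
$$
\end{lemma}

\begin{proof}
It suffices to show that $\varphi^*$ maps the first sheaf to the second, and that $\Tr$ maps the second to the first.
Both sheaves are reflexive, so this can be checked in the local model above. It is clear if $\{y_1=0\}$ is
not a component of $D$, or if $m=1$. In the remaining case we have $m \geq 2$ and
$\Omega_X(\log B) \otimes \sO_X(E) = x_1^{-1} \Omega_X$. This sheaf contains the pull-backs of
$\frac{dy_1}{y_1}, dy_2, \ldots, dy_n$. The expansion of one of its sections involves the forms
$x_1^a \frac{dx_1}{x_1}$ with $a \geq 0$, and the forms $x_1^a dx_i$ with $a \geq -1$ and $i \geq 2$. Since $m$ does not
divide $-1$, the formula \eqref{localtrace} shows that its trace is logarithmic.
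\end{proof}

\subsection{Restriction to a subvariety}

\begin{assumption} \label{assume}
Let $\holom{f}{\PP^n}{\PP^n}$ be an endomorphism of algebraic degree $q$, and let $V \subset \PP^n$ be a
subvariety of dimension $k$ and degree $d \geq 2$. We set $W:=\fibre{f}{V}$ and $e := \deg W$.
We fix an irreducible component $W_1 \subset W$ and a resolution $\holom{\mu}{X}{W_1}$, and we set
$\pi := f \circ \mu$. We denote by $H$ the class of $\mu^* \sO_{\PP^n}(1)$, so $\pi^* \sO_{\PP^n}(1) \simeq \sO_X(qH)$.
\end{assumption}

Note that $1 \leq k \leq n-1$. Since $f$ is finite and flat, every component of $W$ has dimension $k$ and maps onto $V$.
By the projection formula the trace defines, for every $j \in \Z$, a linear map
$$
\Tr: H^0(\PP^n, \Omega^k_{\PP^n}(jq)) \rightarrow H^0(\PP^n, \Omega^k_{\PP^n}(j)).
$$
Choose a dense Zariski open subset $V^\circ$ of the smooth locus of $V$ over which $W \rightarrow V$ is \'etale and
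over which the local degree $m_x \geq 1$ of $f$ at $x$ is constant along each component of $W$.
If $p \in V^\circ$ and $f(x)=p$, the tangent map identifies the fibre of $\omega_W(jq)$ at $x$ with the fibre of
$\omega_V(j)$ at $p$. The next lemma is a standard property of the trace. We include a proof since, in the
cases of interest to us, $V$ is contained in the branch locus.

\begin{lemma} \label{lemmatrace}
Under the Assumption \ref{assume}, for every $\alpha \in H^0(\PP^n, \Omega^k_{\PP^n}(jq))$ and every $p \in V^\circ$ we have
$$
\Tr(\alpha)|_V (p) = \sum_{x \in \fibre{f}{p}} m_x \, \alpha|_W (x).
$$
\end{lemma}

\begin{proof}
Both sides depend holomorphically on $p$ and $V^\circ$ is connected, so it is enough to prove the formula on a small ball
$U \subset V^\circ$, near which we trivialise $\sO_{\PP^n}(j)$. Let $\Delta \subset \C$ be a small disc. In an
affine chart consider the map
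$$
\iota: U \times \Delta \rightarrow \PP^n, \qquad (s,t) \mapsto s+tv,
$$
where $v$ is a general vector. The preimage of the branch divisor is a proper analytic subset of $U \times \Delta$.
After replacing $U$ by a smaller ball and shrinking $\Delta$, we can suppose that it is contained in $U \times \{0\}$.
Then $f$ induces an \'etale cover of $U \times (\Delta \setminus \{0\})$, which becomes trivial after
a base change $t \mapsto t^N$. We keep the notation $\iota$ after this base change. Thus $\iota$ has $q^n$ liftings
$\sigma_\nu$ over $U \times (\Delta \setminus \{0\})$. As $f$ is finite, they extend holomorphically to $U \times \Delta$ by
Riemann's extension theorem. The equality
$$
\iota^* \Tr(\alpha) = \sum_\nu \sigma_\nu^* \alpha
$$
holds for $t \neq 0$ by the definition of the trace, hence it holds on $U \times \Delta$. We now restrict it to
$U \times \{0\}$. Each $\sigma_\nu(\, \cdot \, , 0)$ is a local inverse of $W \rightarrow V$, and the local inverse passing through
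$x$ occurs exactly $m_x$ times. This gives the formula.
\end{proof}

In order to use the formula we need many forms on $\PP^n$ with a prescribed restriction to $W$.

\begin{lemma} \label{lemmaconductor}
Under the Assumption \ref{assume}, there is a homogeneous polynomial $\theta$ of degree $e-1$, not identically zero on $W_1$,
with the following property. For every $t \in \Z$ and every $s \in H^0(X, K_X+tH)$ there exists
$$
\alpha \in H^0(\PP^n, \Omega^k_{\PP^n}(t+e-1))
$$
such that $\mu^* \alpha = \theta s$ and $\alpha$ restricts to zero on the other components of $W$.
\end{lemma}

\begin{proof}
Choose general homogeneous coordinates $x_0, \ldots, x_n$. The projection to $(x_0: \ldots : x_{k+1})$ maps $W$
birationally onto a reduced hypersurface of degree $e$ in $\PP^{k+1}$. We write its equation as $g_1 g'$, where $g_1$
defines the image $\overline{W}_1$ of $W_1$, and we set $e_1 := \deg g_1$. The derivative
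$\partial g_1 := \partial g_1 / \partial x_{k+1}$ is not identically zero on $W_1$. Consider the form
$$
\omega_0 := \sum_{i=0}^k (-1)^i x_i \, dx_0 \wedge \ldots \wedge \widehat{dx_i} \wedge \ldots \wedge dx_k
\in H^0(\PP^n, \Omega^k_{\PP^n}(k+1)).
$$
By adjunction $\omega_0/\partial g_1$ generates the trivial line bundle $\omega_{\overline{W}_1}(k+2-e_1)$.
The direct image of $\omega_X$ is a subsheaf of the dualising sheaf $\omega_{\overline{W}_1}$, and every section of a twist of
$\sO_{\overline{W}_1}$ is given by a polynomial since $k+1 \geq 2$. Therefore
$$
s = P \, \frac{\omega_0}{\partial g_1}
$$
for a homogeneous polynomial $P$ of degree $t+e_1-k-2$. We can take $\theta := g' \, \partial g_1$ and
$\alpha := P g' \omega_0$.
\end{proof}

From now on we shrink $V^\circ$ so that, over $V^\circ$, the map $\mu$ is an isomorphism and $\theta$ has no zero on $W_1$.

\section{Proof of the main theorems}

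In the situation of Assumption \ref{assume}, fix an integer $1 \leq r \leq k$. Let $S \subset V$ be the intersection with
$k-r$ general hyperplanes. By Bertini's theorem $S$ is a variety of dimension $r$ and degree $d$ that meets $V^\circ$, and
$T := \fibre{\pi}{S} \subset X$ is smooth and irreducible. For a general point $p \in S$ we denote by $\Sigma_p \subset T$ the
fibre of $\pi$ over $p$. The following Cayley--Bacharach property is the counterpart of \cite[Lemma 3.1]{LM26} in our setting.

\begin{proposition} \label{propositioncb}
Suppose that $e \leq q$, and set $M := (rq-e+1)H$. Then for a general point $p \in S$ the evaluation map
$$
H^0(T, K_T+M) \rightarrow H^0(\Sigma_p, (K_T+M)|_{\Sigma_p})
$$
is not surjective.
\end{proposition}

The conclusion is not affected if $T$ is replaced by a higher smooth birational model.

\begin{proof}
Let $X=X_k \supset X_{k-1} \supset \ldots \supset X_r=T$ be the successive sections by the pull-backs of the hyperplanes,
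and set $M_i := (iq-e+1)H$. For $r<i \leq k$ the adjunction formula gives an exact sequence
$$
0 \rightarrow \sO_{X_i}(K_{X_i}+M_{i-1}) \rightarrow \sO_{X_i}(K_{X_i}+M_i) \rightarrow
\sO_{X_{i-1}}(K_{X_{i-1}}+M_{i-1}) \rightarrow 0.
$$
Since $(i-1)q \geq q \geq e$, the divisor $M_{i-1}$ is nef and big on $X_i$. By the Kawamata--Viehweg vanishing theorem
the first sheaf has no $H^1$. Thus every section of $K_T+M$ extends to a section of $K_X+M_k$.

Let $p \in S \cap V^\circ$. If the evaluation map is surjective, we obtain a section $s$ of $K_X+M_k$ that is non-zero at exactly one point of
$\Sigma_p$. Lemma \ref{lemmaconductor} then gives a form $\alpha \in H^0(\PP^n, \Omega^k_{\PP^n}(kq))$ such that $\alpha|_W$ is non-zero at
exactly one point of $\fibre{f}{p}$. By Lemma \ref{lemmatrace} we have $\Tr(\alpha) \neq 0$. Yet $\Tr(\alpha)$ is a global section of
$\Omega^k_{\PP^n}(k)$, and this sheaf has no non-zero section by Bott's formula.
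\end{proof}

We will also use the following reduction.

\begin{lemma} \label{lemmacone}
Under the Assumption \ref{assume}, suppose that $V$ is a cone over a curve $C \subset \PP^{n-k+1}$. Then there is an endomorphism
$f'$ of $\PP^{n-k+1}$ of algebraic degree $q$ such that $\deg (f')^{-1}(C)=e$.
\end{lemma}

\begin{proof}
The preimage of the vertex of $V$ has dimension $k-2$, so it is disjoint from a general linear subspace $\Pi \subset \PP^n$ of dimension $n-k+1$.
Let $f'$ be the composition of $f|_\Pi$ with the projection from the vertex. Then $(f')^{-1}(C) = W \cap \Pi$ has degree $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremcodim}]
We use the notation of Assumption \ref{assume}. There is nothing to show if $e>q$, so we suppose that $e \leq q$.

{\em Step 1. Proof of \eqref{estimatecodim}.} We apply Proposition \ref{propositioncb} with $r=1$. Denote by $\delta$ the degree of the map
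of curves $T \rightarrow S$. Then $\Sigma_p$ consists of $\delta$ points and $q \deg H|_T = d \delta$. Since the evaluation map is not surjective, we have
$H^1(T, K_T+M-\Sigma_p) \neq 0$. Hence
$$
0 \geq \deg(M-\Sigma_p) = (q-e+1) \frac{d \delta}{q} - \delta,
$$
which is equivalent to \eqref{estimatecodim}.

{\em Step 2. The variety $V$ is a cone over a curve.} Suppose that this is not the case, in particular $k \geq 2$. We take $r=2$, and we will show
that the evaluation map in Proposition \ref{propositioncb} is surjective.

The points of multiplicity $d$ on $V$ form the vertex of $V$. This linear space has dimension at most $k-3$, so it is disjoint from the surface $S$.
Intersecting with a general hyperplane does not change the multiplicity at any point of the intersection \cite[Prop.4.5]{dFEM03}.
Thus $S$ has no point of multiplicity $d$, i.e. $S$ is not a cone. Set $L:=qH$ and $\tau := \frac{e-1}{q}<1$, so that
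$$
M \equiv (2-\tau) L.
$$
We distinguish two cases, according to the Gauss map of $S$ (cf. \cite[Sect.2]{GH79} for the classical facts that we use).

{\em 1st case. The Gauss map is generically finite.} The second fundamental form at a general point $p \in S$ is then a linear system of binary quadratic
forms without a common kernel, so it contains a non-degenerate form. Hence there is a hyperplane section $A$ of $S$ with an ordinary node at $p$.
Let $A'$ be a general hyperplane section through $p$, and choose a rational number $0<\varepsilon<\min\{\frac{1}{2}, 1-\tau\}$. Consider the
$\Q$-divisor
$$
\Theta := (1-\varepsilon) \, \pi^* A + 2 \varepsilon \, \pi^* A' \equiv (1+\varepsilon) L
$$
on $T$. The map $T \rightarrow S$ is \'etale over $p$. Thus near a point $x \in \Sigma_p$ the support of $\Theta$ consists of three smooth branches with distinct
tangents, the coefficients are smaller than one, and their sum is two. It follows that $x$ is an isolated point of the subscheme defined by the multiplier
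ideal $\sJ(\Theta)$. Since $M-\Theta \equiv (1-\tau-\varepsilon)L$ is nef and big, Nadel's theorem \cite[Thm.9.4.8]{Laz04} gives
$$
H^1(T, \sO_T(K_T+M) \otimes \sJ(\Theta))=0.
$$
Hence the evaluation map is surjective.

{\em 2nd case. The Gauss map is not generically finite.} Its general fibres are then lines. Thus there is a globally generated vector bundle $\sV$ of rank two on a smooth
projective curve and a birational morphism $\holom{\nu}{\PP(\sV)}{S}$ such that $\nu^* \sO_S(1)$ is the tautological bundle. We have $\deg \sV = d \geq 2$.
A quotient line bundle of $\sV$ of degree zero would define a section contracted by $\nu$, so $S$ would be a cone. Therefore every quotient line bundle of $\sV$
has degree at least one, and all the quotient bundles of $\sV \otimes \sO(-\mathrm{pt})$ have non-negative degree. By Hartshorne's criterion
\cite[Thm.6.4.15]{Laz04} this vector bundle is nef. In other words $\nu^* \sO_S(1) - F$ is nef, where $F$ is a fibre of the ruling.

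Up to blowing up $T$ we can suppose that $\pi|_T$ factors through $\PP(\sV)$. Let $F$ be a general fibre of the ruling, let $Y \subset T$ be its preimage, and let $p$
be a general point of the line $\nu(F)$. Then $Y$ is a smooth, possibly disconnected, curve with trivial normal bundle, and $\Sigma_p \subset Y$. The divisor
$$
M-Y \equiv (1-\tau) L + (L-Y)
$$
is nef and big, so by the Kawamata--Viehweg theorem every section of $K_Y+M|_Y$ extends to a section of $K_T+M$. Every component $Y'$ of $Y$ maps onto the line $\nu(F)$, say with degree
$\delta'$. It contains $\delta'$ points of $\Sigma_p$, and $\deg M|_{Y'} = (2-\tau) \delta'>\delta'$. Thus $H^1(Y, K_Y+M|_Y-\Sigma_p)=0$, and the evaluation map is surjective.

In both cases we have contradicted Proposition \ref{propositioncb}.

{\em Step 3. Plane curves.} By Step 2 and Lemma \ref{lemmacone} we can suppose that $V$ is a curve. It remains to exclude that $d \geq 3$ and $V$ is contained in a plane $P$.
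In this case the dual curve has degree at least three, by biduality. So a general point $o \in P$ lies on three distinct lines that are tangent to $V$ at points
$p_1, p_2, p_3 \in V^\circ$.

A non-zero global section of $\Omega_P(2)$ is of the form $\ell \, d\ell' - \ell' d\ell$ with $\ell, \ell'$ independent linear forms. Its restriction to $V$ vanishes at a smooth point if and only if
the tangent line contains the point $\{\ell=\ell'=0\}$. Consequently, if $\beta \in H^0(\PP^n, \Omega_{\PP^n}(2))$ and $\beta|_V$ vanishes at $p_1$ and $p_2$, then it vanishes at $p_3$.

Let $\delta$ be the degree of the map of curves $\holom{\pi}{X}{V}$. We have
$$
\deg \, (2q-e+1)H \geq (q+1) \frac{d \delta}{q} > 3 \delta.
$$
As in Step 1, the sections of $K_X+(2q-e+1)H$ take arbitrary values at the $3 \delta$ points lying over $p_1, p_2, p_3$. Choose a section that vanishes at all of them except for one point over $p_3$,
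and let $\alpha \in H^0(\PP^n, \Omega_{\PP^n}(2q))$ be the form given by Lemma \ref{lemmaconductor}. By Lemma \ref{lemmatrace} the form $\Tr(\alpha)|_V$ vanishes at $p_1$ and $p_2$, but not at $p_3$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmult}]
Suppose that no component of $f^*D$ has multiplicity one. Let $\holom{\varphi}{\C^{n+1}}{\C^{n+1}}$ be the finite map given by the forms defining $f$. We apply Lemma \ref{lemmasplit} to $\varphi$ and the affine cone
$\hat D$. Since $B=0$ and $\varphi$ is flat, the sheaf $\Omega_{\C^{n+1}}(\log \hat D)$ is a direct summand of a locally free sheaf. Thus $D$ is free, and we can write
$$
\Omega_{\PP^n}(\log D) \otimes \sO_{\PP^n}(1) \simeq \bigoplus_{i=1}^n \sO_{\PP^n}(d_i), \qquad \sum_{i=1}^n d_i = d-1.
$$
Assume that $D$ has normal crossings in codimension two, and denote by $Z$ its non-normal locus. Under this hypothesis the second Chern class of
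$\Omega_{\PP^n}(\log D) \otimes \sO_{\PP^n}(1)$ has degree $(d-1)^2 - \deg Z$ \cite[Sect.2.1]{Hor17}. Since $d_i^2 \geq d_i$, we obtain
$$
(d-1)^2 - \deg Z = \frac{1}{2} \Big( (d-1)^2 - \sum_{i=1}^n d_i^2 \Big) \leq \frac{(d-1)(d-2)}{2},
$$
so $\deg Z \geq \frac{d(d-1)}{2}$. But a general plane section of $D$ is an irreducible curve of degree $d$ with $\deg Z$ nodes, so $\deg Z \leq \frac{(d-1)(d-2)}{2}$. This contradiction proves the second statement.

Suppose now that every component of $f^*D$ has multiplicity at least six. As $m-1 \geq \frac{5}{6} m$ for $m \geq 6$, the ramification formula gives
$$
K_{\PP^n} - R = f^* \Big( K_{\PP^n} + \frac{5}{6} D \Big)
$$
with an effective $\Q$-divisor $R$. The pair $(\PP^n, -R)$ is klt, and this property descends along finite crepant morphisms \cite[Prop.5.20]{KM98}. Hence $(\PP^n, \frac{5}{6} D)$ is klt, and so is its
intersection with a general plane. The log-canonical threshold of a plane curve is at most $\frac{2}{3}$ at a point of multiplicity at least three, and it equals $\frac{1}{2}+\frac{1}{j} \leq \frac{5}{6}$
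at a double point $y^2=x^j$ with $j \geq 3$. Thus a general plane section of $D$ has only nodes, i.e. $D$ has normal crossings in codimension two. We have just seen that this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
Set $e := \deg \fibre{f}{D}$ and suppose that $e \leq q$. By Theorem \ref{theoremcodim} the divisor $D$ is a cone over a curve. This curve is planar since $D$ is a hypersurface, so it is a conic and $D$ is a quadric of rank three.
In order to prove \eqref{theestimate} it suffices to show that $2e \geq q+5$. By Lemma \ref{lemmacone} we can suppose that $n=2$ and that $D$ is the conic $\{y_0 y_2 = y_1^2\}$.

Define $B$ and $E$ as in Lemma \ref{lemmasplit}, and denote by $b$ and $w$ their degrees, so $e=b+w$. We have $b \geq 1$ by Theorem \ref{theoremmult}, and $w \geq 1$ since $e<2q$. We claim that
\begin{equation} \label{weighted}
2b+w \geq q+3.
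\end{equation}

{\em Proof of the claim.} Consider the twisted residue sequence
$$
0 \rightarrow \Omega_{\PP^2}(-1) \rightarrow \Omega_{\PP^2}(\log D)(-1) \rightarrow \sO_{\PP^2}(-1)|_D \rightarrow 0.
$$
The last term is the line bundle of degree $-2$ on $D \simeq \PP^1$, and $H^2(\PP^2, \Omega_{\PP^2}(-1))=0$. Therefore $H^1(\PP^2, \Omega_{\PP^2}(\log D)(-1)) \neq 0$. By Lemma \ref{lemmasplit} and the projection formula this implies
$$
H^1(\PP^2, \Omega_{\PP^2}(\log B)(w-q)) \neq 0.
$$
The reflexive sheaf $\Omega_{\PP^2}(\log B)$ is a vector bundle of rank two with determinant $\sO_{\PP^2}(b-3)$, so it is isomorphic to $T_{\PP^2}(-\log B)(b-3)$. The partial derivatives of an equation of $B$ define an exact sequence
$$
0 \rightarrow T_{\PP^2}(-\log B) \rightarrow \sO_{\PP^2}(1)^{\oplus 3} \rightarrow \sJ_B(b) \rightarrow 0,
$$
where $\sJ_B \subset \sO_{\PP^2}$ is the Jacobian ideal. Twisting by $b-3+w-q$, we see that the non-zero group above is a quotient of $H^0(\PP^2, \sJ_B(2b+w-q-3))$. This proves the claim.

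The inequality \eqref{weighted} can be written as $2e \geq q+3+w$, so we are left to exclude that $w=1$. In this case $E$ is a line $\{z=0\}$, and its multiplicity in $f^*D$ is
$$
m = 2q-b = 2q-e+1 > q.
$$
Write $f=(f_0:f_1:f_2)$, so $z^m$ divides $f_0f_2-f_1^2$. We show by induction on $1 \leq j \leq m$ that there are forms $u,v$ of degree $q/2$, coprime modulo $z$, such that
\begin{equation} \label{squares}
(f_0,f_1,f_2) \equiv (u^2, uv, v^2) \mod z^j.
\end{equation}
For $j=1$ this holds because $f$ maps the line $E$ onto the conic $D$; in particular $q$ is even. Suppose that \eqref{squares} holds for some $j<m$, and write the difference of the two sides as $z^j(a_0,a_1,a_2)$.
Since $z^{j+1}$ divides $f_0f_2-f_1^2$, we have
$$
a_0 v^2 - 2 a_1 uv + a_2 u^2 \equiv 0 \mod z.
$$
As $u$ and $v$ are coprime modulo $z$, there are forms $u',v'$ (possibly zero) such that
$$
(a_0,a_1,a_2) \equiv (2uu', \, u'v+uv', \, 2vv') \mod z.
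$$
Replacing $(u,v)$ by $(u+z^j u', v+z^j v')$ we obtain \eqref{squares} for $j+1$.

Since $m>q$, the congruence \eqref{squares} for $j=m$ is an equality. Thus the image of $f$ is contained in $D$, a contradiction. This proves \eqref{theestimate}. The last assertion of the theorem is given by the example below.
\end{proof}

\begin{example} \label{examplesharp}
Let $C \subset \PP^2$ be the smooth conic defined by
$$
F = y_0^2+y_1^2+y_2^2-2y_0y_1-2y_1y_2-2y_0y_2.
$$
For $q=2a$ consider the endomorphism
$$
f = \left( (x_1^a+x_2^a)^2 : (x_0^a+x_2^a)^2 : (x_0^a+x_1^a)^2 \right).
$$
The factorisation of $F(X^2,Y^2,Z^2)$ known from Heron's formula gives
$$
F \circ f = -16 \, (x_0x_1x_2)^a \, (x_0^a+x_1^a+x_2^a).
$$
Hence $\deg \fibre{f}{C} = \frac{q}{2}+3$, and \eqref{theestimate} is an equality for every even $q \geq 4$.

For arbitrary $q$, identify $\PP^2$ with the symmetric square of $\PP^1$ and $C$ with the diagonal, and let $f$ be induced by $t \mapsto t^q$. The equation $(s-t)^2$ of $C$ pulls back to $(s^q-t^q)^2$, so $f^*C=C+2C'$
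where $C'$ is a reduced curve of degree $q-1$. Hence $\deg \fibre{f}{C}=q+1$, which covers the case $q=2$. Note that both families satisfy \eqref{weighted} with equality (the first one for $a \geq 2$).

Finally let $1 \leq k \leq n-1$. Extend one of these endomorphisms to $\PP^n$ by adding the components $x_3^q, \ldots, x_n^q$, and set
$$
V := \{ F(y_0,y_1,y_2) = y_{k+2} = \ldots = y_n = 0 \}.
$$
Then $V$ is a quadric of dimension $k$, and its preimage has the same degree as the preimage of $C$.
\end{example}

\end{document}
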